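\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\diff{\,{\rm d}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}

\title[The Star Network with Logarithmic Weights]{A Pathwise Analysis of the Star Network with Logarithmic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A central node competes for a channel with $J$ peripheral nodes, each node having weight $\log(1{+}L)$ when it holds $L$ requests. This paper gives a short proof of the theorem of Robert and V\'eber on the fluid scaling of this network. A single martingale inequality reduces the problem to deterministic estimates, which hold for all $J$ and cover the time scales $t\mapsto N^t$ and $t\mapsto Nt$ together. The proof also shows that one coordinate of the limit has to be corrected: for the node whose size is a fractional power of $N$, the prefactor depends on the central node and on the equilibrium distributions of the lightly loaded nodes.
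\end{abstract}

\maketitle

\hrule

\tableofcontents

\hrule

\bigskip

\section{Introduction}
This paper returns to the star network of Robert and V\'eber~\cite{RV2}, a model of random access in which the aggressiveness of a node grows like the logarithm of its backlog. Related algorithms are studied in Shah and Wischik~\cite{SW} and Ghaderi et al.~\cite{GBW}. The main result of~\cite{RV2} is that, on the fluid time scale, queues of three different orders of magnitude may coexist. The aim here is to prove it by an elementary and self-contained argument. All references to statements of~\cite{RV2} are to the arXiv version of September 2016.

\subsection*{Assumptions and Notation}
The network has a central node $0$ and peripheral nodes $1,\ldots,J$. In state $\ell\in\N^{J+1}$, the capacity offered to each peripheral node is
\begin{equation}\label{WL}
W(\ell)=\frac{\sum_{j=1}^J\log(1{+}\ell_j)}{\sum_{j=0}^J\log(1{+}\ell_j)},
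\end{equation}
with $0/0=0$. Coordinate $j$ increases by one at rate $\lambda_j>0$. When it is positive, it decreases by one at rate $\mu_jW(\ell)$ if $j\geq1$, and at rate $\mu_0(1{-}W(\ell))$ if $j=0$. The Markov process with these rates and initial state $(N,0,\ldots,0)$ is denoted by $(L^N(t))$.

As in~\cite{RV2}, the loads $\rho_j=\lambda_j/\mu_j$ satisfy $\rho_1<\cdots<\rho_J$ and, for $1\leq j\leq J$,
\[
\alpha_j^*=\frac{\rho_j}{(1{-}\rho_j)^+},\qquad \beta_j^*=\frac{\alpha_j^*}{J{-}j},\qquad
\kappa=\max\left\{k\in\{1,\ldots,J\}:\alpha_k^*<J{-}k{+}1\right\}.
\]
Here $x/0=+\infty$ for $x>0$, and $\max\emptyset=0$. Set
\[
w^*=\begin{cases}(J{-}\kappa)/(J{-}\kappa{+}1)&\text{if $\kappa=0$ or $\beta_\kappa^*<1$,}\\ \rho_\kappa&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{gamma}
\gamma_0(t)=1+\mu_0(\rho_0{+}w^*{-}1)t,\qquad \gamma_j(t)=\mu_j(\rho_j{-}w^*)t,\quad 1\leq j\leq J.
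\end{equation}
The function $\gamma_0$ is positive up to time $t_0=1/(\mu_0(1{-}\rho_0{-}w^*)^+)$. These are the functions and the horizon of Theorem~5 of~\cite{RV2}. One more family of constants is needed:
\begin{equation}\label{ck}
m(q)=\sum_{n\geq0}(1{-}q)q^n\log(1{+}n),\qquad c_k=\exp\left(-\sum_{i=1}^{k-1}m(\rho_i/\rho_k)\right).
\end{equation}
Thus $c_1=1$, and $0<c_k<1$ for $k\geq 2$.

Convergence of processes on an interval means convergence in probability, uniformly on its compact subsets. The limits being deterministic, this is the same as convergence in distribution.

\subsection{Earlier results}
The case $J=1$ is treated in Robert and V\'eber~\cite{RV1}. In~\cite{RV2}, the same authors follow the network with $J=2$ through successive phases of the time scale $t\mapsto N^t$. They use couplings with birth and death processes, a space-time harmonic function with the associated $L_2$-estimates, and bounds on excursions. The extension to $J\geq3$ is outlined as an induction which removes one node at a time, and the passage to the fluid time scale relies on~\cite{RV1}. No other proof is known to the author.

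\subsection{Evolution of the network}
The main result is Theorem~\ref{thfluid} of Section~\ref{SecLim}. In short, it reads as follows.

\medskip
\noindent{\bf The Fluid Time Scale.} On $(0,t_0)$, the process $(L_0^N(Nt)/N)$ converges to $(\gamma_0(t))$, and the behaviour of a peripheral node depends on the position of its load with respect to $w^*$.
\begin{enumerate}
\item If $\rho_j\geq w^*$, then $(L_j^N(Nt)/N)$ converges to $(\gamma_j(t))$.
\item If $\rho_j<w^*$, then $(L_j^N(Nt)/(\log N)^3)$ converges to $0$.
\item If $\kappa\geq1$ and $\beta_\kappa^*>1$, so that $\rho_\kappa=w^*$, then
\begin{equation}\label{crit}
\lim_{N\to+\infty}\left(\frac{L_\kappa^N(Nt)}{N^{\alpha_\kappa^*-(J-\kappa)}}\right)=\left(\frac{c_\kappa\,\gamma_0(t)^{\alpha_\kappa^*}}{\gamma_{\kappa+1}(t)\cdots\gamma_J(t)}\right).
\end{equation}
\end{enumerate}

\medskip
{\em A correction.} In Theorem~5 of~\cite{RV2}, the numerator on the right of~\eqref{crit} is $1$ if $\kappa<J$, and $\gamma_0(t)^{\alpha_J^*}$ if $\kappa=J$. With these values the statement is false in general. The drift of node $\kappa$ is only of order $1/\log N$, so that terms of order one in the sums of~\eqref{WL} move its equilibrium point by a constant factor. Such terms come from $\log\gamma_0(t)$ and from the nodes $1,\ldots,\kappa{-}1$. A direct check is given at the end of the paper. The normalizations, the time interval and all the other limits are exactly those of~\cite{RV2}. Like that theorem, the present paper does not deal with the evolution after $t_0$.

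\subsection*{Method of proof}
The analysis is centered on the one-dimensional process $W(L^N(t))$. The key fact, Proposition~\ref{small}, is that node $i$ is almost empty {\em whenever} $W$ is noticeably above $\rho_i$. Indeed, node $i$ has been draining since $W$ last crossed $\rho_i$. If it has not finished, the elapsed time is too short for the more loaded nodes to have changed their orders of magnitude, and so $W$ cannot have increased. This fact determines $W$ at all times, with no decomposition into phases and no induction on $J$.

The auxiliary tools are classical. The martingale bound is of the type of Kingman~\cite{Kingman}, and is written as an affine envelope as in Yaron and Sidi~\cite{YS}. Looking back to the start of a busy period goes back at least to Loynes~\cite{Loynes}. For the balance of level crossings, see El-Taha and Stidham~\cite{ES}. Two ideas come from~\cite{RV2}. The cancellation of $W$ in the drift of $L_i/\mu_i-L_j/\mu_j$ underlies the harmonic function used there, and the fast return of the intermediate node to a slowly moving equilibrium is the principle of Proposition~5 of that paper. No result of~\cite{RV1} or~\cite{RV2} is used.

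\subsection*{Outline of the paper}
Section~\ref{SecMod} contains the only probabilistic estimate of the proof. Sample paths are analyzed in Section~\ref{SecPath}, and the limit theorems are read off in Section~\ref{SecLim}.

\section{The Stochastic Model}\label{SecMod}
Let $Q$ be the generator of $(L^N(t))$. Its total jump rate is at most $\Lambda=\sum_{j=0}^J(\lambda_j{+}\mu_j)$. For a function $f$ on $\N^{J+1}$, write
\[
M_f(t)=f(L^N(t))-f(L^N(0))-\int_0^tQf(L^N(u))\diff u.
\]

\begin{proposition}\label{mart}
Suppose that $f$ changes by at most $B>0$ at each transition. If $0<\delta\leq\Lambda B$, $x\geq6\delta$ and $S>0$, then
\begin{equation}\label{env}
|M_f(t)-M_f(s)|\leq\delta(t{-}s)+x\quad\text{for all }0\leq s\leq t\leq S,
\end{equation}
except on an event of probability at most $2(S{+}1)\exp(-\delta x/(3\Lambda B^2))$.
\end{proposition}
\begin{proof}
Let $z=\pm\delta/(\Lambda B^2)$. Since $e^y-1\leq y+y^2$ for $|y|\leq1$, one has $e^{-zf}Qe^{zf}\leq zQf+|z|\delta$. Hence $(\exp(zM_f(t)-|z|\delta t))$ is a positive supermartingale. By the maximal inequality, for each $n\in\N$,
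\[
\P\big(\exists t\geq n:|M_f(t)-M_f(n)|>\delta(t{-}n)+x/3\big)\leq2e^{-|z|x/3}.
\]
If none of these events occurs for $n\leq S$, the choice $n=\lfloor s\rfloor$ bounds the left-hand side of~\eqref{env} by $\delta(t{-}s)+2\delta+2x/3$.
\end{proof}

From now on $T\in(0,t_0)$ is fixed, and
\[
\eps=(\log N)^{-2/3},\qquad h=(\log N)^2.
\]
Let $\mathcal E_N$ be the event that~\eqref{env} holds with $S=NT$, for both pairs $(\delta,x)=(\eps,h)$ and $(\delta,x)=(h^{-2},h^3)$, and for all the functions
\[
f(\ell)=\ell_j/\mu_j\quad\text{and}\quad f(\ell)=\ind{\ell_j>n}/\mu_j,\qquad 0\leq j\leq J,\quad 0\leq n\leq N.
\]
For both pairs $\delta x\geq(\log N)^{4/3}$, and therefore $\P(\mathcal E_N)\to1$.

The capacity at time $N^\theta$ will turn out to be close to
\begin{equation}\label{w1}
w(\theta)=\max_{1\leq k\leq J}\min\big(\rho_k,\psi((J{-}k{+}1)\theta)\big),\qquad\text{where }\psi(y)=\frac{y}{1+y}.
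\end{equation}
On $[0,+\infty)$, $\psi$ is increasing and $1$-Lipschitz, so $w$ is $J$-Lipschitz. The inequality $\rho_k<\psi((J{-}k{+}1)\theta)$ is equivalent to $\alpha_k^*<(J{-}k{+}1)\theta$. It holds for $k$ in a possibly empty initial segment $\{1,\ldots,\kappa(\theta)\}$, and consequently
\begin{equation}\label{w2}
w(\theta)=\max\big(\rho_1,\ldots,\rho_{\kappa(\theta)},\psi((J{-}\kappa(\theta))\theta)\big).
\end{equation}
In particular $\kappa(1)=\kappa$ and $w(1)=w^*$. Moreover, $w$ is equal to $\rho_k$ on the interval
\[
I_k=\left(\frac{\alpha_k^*}{J{-}k{+}1},\beta_k^*\right),
\]
which is empty if $\rho_k\geq1$, and $w(\theta)>\rho_k$ for $\theta>\beta_k^*$.

\section{Evolution of the Sample Paths}\label{SecPath}
This section is deterministic: $N$ is large and the sample path belongs to $\mathcal E_N$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to+\infty$, and are uniform over these paths and over the times considered. The superscript $N$ is dropped, $W(t)$ stands for $W(L(t))$, and
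\[
X_j(t)=\frac{L_j(t)}{\mu_j},\qquad Y_j(t)=\frac{\log(1{+}L_j(t))}{\log N},\qquad\theta_t=\frac{\log(1{+}t)}{\log N}.
\]
The first result concerns the nodes which are offered more than their load.

\begin{proposition}\label{small}
If $1\leq i\leq J$, $t\leq NT$ and $W(t)\geq\rho_i+3\eps$, then $X_i(t)\leq2h$.
\end{proposition}

The second one identifies the capacity and, with it, the large queues.

\begin{proposition}\label{capa}
For $t\leq NT$ and $1\leq j\leq J$,
\begin{align}
|W(t)-w(\theta_t)|&\leq3\eps,\label{eqW}\\
L_j(t)&=\mu_j\big(\rho_j-w(\theta_t)\big)^+t+O(\eps t+h),\label{eqLj}\\
L_0(t)&=N\gamma_0(t/N)+O(\eps N).\label{eqL0}
\end{align}
\end{proposition}

The last one gives the size of a node which is offered just its load.

\begin{proposition}\label{inter}
Let $1\leq k\leq J$ and let $K$ be a compact subset of $I_k$. For $t\leq NT$ such that $\theta_t\in K$, one has $L_k(t)=(1+o(1))\Phi_k(t)$, where
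\[
\Phi_k(t)=\frac{c_k\,(N\gamma_0(t/N))^{\alpha_k^*}}{\prod_{j=k+1}^J\big(\mu_j(\rho_j{-}\rho_k)t\big)}.
\]
\end{proposition}

They are proved in this order, after some elementary estimates.

\subsection{Preliminary estimates}
By definition of $\mathcal E_N$, for $1\leq j\leq J$ and $s\leq t\leq NT$,
\begin{equation}\label{dyn}
\left|X_j(t)-X_j(s)-\int_s^t\big(\rho_j-W(u)\ind{L_j(u)>0}\big)\diff u\right|\leq\eps(t{-}s)+h.
\end{equation}
The same relation holds for $j=0$ with $1-W$ in place of $W$. If $j\geq1$ and $L_j(t)>0$, let $\sigma_j(t)$ be the start of the busy period of node $j$ containing $t$. Then $L_j>0$ on $[\sigma_j(t),t]$ and $X_j(\sigma_j(t))=1/\mu_j\leq h$.

\begin{lemma}\label{basic}
Let $1\leq j\leq J$ and $s\leq t\leq NT$.
\begin{enumerate}
\item[(a)] $X_j(t)\leq X_j(s)+(\rho_j{+}1)(t{-}s)+h$.
\item[(b)] If $W\leq\rho_j-2\eps$ on $[s,t]$, then $X_j(t)\geq X_j(s)+\eps(t{-}s)-h$.
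\item[(c)] If $W\geq\rho_j+2\eps$ on $[s,t]$, then $X_j(t)\leq(X_j(s)-\eps(t{-}s))^++2h$.
\item[(d)] If $1\leq i<j$, then $X_i(t)\leq X_j(t)+3h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (a) and (b) are immediate from~\eqref{dyn}. For (c), one can assume that $L_j(t)>0$ and apply~\eqref{dyn} between $\max(s,\sigma_j(t))$ and $t$. For (d), one can assume that $L_i(t)>0$. Subtracting Relations~\eqref{dyn} for $i$ and $j$ on $[\sigma_i(t),t]$ gives
\[
X_i(t)-X_j(t)\leq(\rho_i-\rho_j+2\eps)(t-\sigma_i(t))+3h\leq3h.\qedhere
\]
\end{proof}

Let $g=\min(1,\gamma_0(T))/2$, and let $\tau$ be the minimum of $NT$ and of the first time at which $L_0\leq gN$. It is enough to prove Propositions~\ref{small} and~\ref{capa} for $t\leq\tau$, since~\eqref{eqL0} then gives $L_0(\tau)>gN$, and so $\tau=NT$.

On $[0,\tau]$ one has $gN-1\leq L_0=O(N)$, so that $Y_0=1+O(1/\log N)$ and
\begin{equation}\label{WY}
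W=\psi(Y_1+\cdots+Y_J)+o(\eps).
\end{equation}
In particular the jumps of $W$ are $o(\eps)$. Finally, since $\log(h/\eps)=o(\eps\log N)$, for $a,b\geq0$,
\begin{equation}\label{rule}
a=O\left(\frac{b+h}{\eps}\right)\quad\text{implies}\quad\frac{\log(1{+}a)}{\log N}\leq\frac{\log(1{+}b)}{\log N}+o(\eps).
\end{equation}

\subsection{Proof of Proposition~\ref{small}}
Suppose that $W(t)\geq\rho_i+3\eps$ and $X_i(t)>2h$. Let $s$ be the smallest time such that $W\geq\rho_i+2\eps$ on $[s,t]$. Since $W(0)=0$, one has $s>0$, and therefore $W(s)\leq\rho_i+2\eps+o(\eps)$.

For $1\leq j\leq i$, Lemma~\ref{basic}(c) gives $X_j(t)\leq X_j(s)+2h$. Because $X_i(t)>2h$, it also gives $\eps(t{-}s)\leq X_i(s)$. For $j>i$, items (d) and (a) then show that
\[
X_j(t)\leq X_j(s)+(\rho_j{+}1)\frac{X_j(s)+3h}{\eps}+h.
\]
By~\eqref{rule}, $Y_j(t)\leq Y_j(s)+o(\eps)$ for every $j\geq1$. Relation~\eqref{WY} yields $W(t)\leq W(s)+o(\eps)<\rho_i+3\eps$, a contradiction.\qed

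\subsection{Proof of Proposition~\ref{capa}}
{\em Upper bound in~\eqref{eqW}.} By Lemma~\ref{basic}(a) on $[0,t]$ and~\eqref{rule}, $Y_j(t)\leq\theta_t+o(\eps)$ for all $j\geq1$. Suppose that $W(t)>w(\theta_t)+3\eps$. By~\eqref{w2}, Proposition~\ref{small} applies to each of the nodes $i=1,\ldots,\kappa(\theta_t)$, so that $Y_i(t)=o(\eps)$ for these nodes. This gives the contradiction
\[
W(t)\leq\psi\big((J{-}\kappa(\theta_t))\theta_t\big)+o(\eps)\leq w(\theta_t)+o(\eps).
\]

\smallskip
{\em Lower bound in~\eqref{eqW}.} By~\eqref{w1}, one has to show that, for each $k$,
\[
W(t)\geq\min\big(\rho_k,\psi((J{-}k{+}1)\theta_t)\big)-3\eps.
\]
One can assume that $W(t)\leq\rho_k-2\eps$. Let $s$ be the smallest time such that $W\leq\rho_k-2\eps$ on $[s,t]$. On this interval, Lemma~\ref{basic}(b) applies to all the nodes $j\geq k$.

If $s=0$, it gives $t\leq(X_j(t)+h)/\eps$, hence $Y_j(t)\geq\theta_t-o(\eps)$ for $j\geq k$, by~\eqref{rule}. Therefore $W(t)\geq\psi((J{-}k{+}1)\theta_t)-o(\eps)$.

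If $s>0$, then $W(s)\geq\rho_k-2\eps-o(\eps)$, and Proposition~\ref{small} shows that $Y_i(s)=o(\eps)$ for $1\leq i<k$. For $j\geq k$ one has $X_j(s)\leq X_j(t)+h$. Thus $Y_j(s)\leq Y_j(t)+o(\eps)$ for every $j\geq1$, and $W(t)\geq W(s)-o(\eps)\geq\rho_k-3\eps$.

\smallskip
{\em The queue lengths.} Since $w$ is $J$-Lipschitz, Relation~\eqref{eqW} gives
\[
\int_0^t|W(u)-w(\theta_t)|\diff u\leq3\eps t+\frac{J}{\log N}\int_0^t\log\left(\frac{1+t}{1+u}\right)\diff u\leq4\eps t.
\]
One can therefore replace $W(u)$ by the constant $w(\theta_t)$ in~\eqref{dyn}, at a cost of $4\eps t$. The lower bound in~\eqref{eqLj} follows from~\eqref{dyn} on $[0,t]$ and from $L_j(t)\geq0$. The upper bound follows, when $L_j(t)>0$, from~\eqref{dyn} on $[\sigma_j(t),t]$. Node $0$ is not empty on $[0,\tau]$, so that
\[
L_0(t)=N+\mu_0\big(\rho_0+w(\theta_t)-1\big)t+O(\eps N).
\]
With $y=(1{+}t)/N\leq T{+}1$, one has $t|w(\theta_t)-w(1)|\leq JNy|\log y|/\log N=O(\eps N)$. This proves~\eqref{eqL0}.\qed

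\subsection{Proof of Proposition~\ref{inter}}
Fix $t\leq NT$ with $\theta_t\in K$. The whole argument takes place on $[t/2,t]$. For $u$ in this interval, $\theta_u=\theta_t+o(1)$ belongs to $I_k$. Propositions~\ref{small} and~\ref{capa} thus give, for $1\leq i<k<j\leq J$,
\begin{equation}\label{known}
\begin{aligned}
W(u)&=\rho_k+O(\eps),&\qquad L_0(u)&=(1+o(1))N\gamma_0(u/N),\\
L_i(u)&\leq2\mu_ih,&L_j(u)&=(1+o(1))\mu_j(\rho_j{-}\rho_k)u.
\end{aligned}
\end{equation}
The weights of the small queues are averaged first.

\begin{lemma}\label{aver}
For $1\leq i<k$ and $s\in[t/2,t]$,
\[
\int_s^t\log(1{+}L_i(u))\diff u=\big(m(\rho_i/\rho_k)+o(1)\big)(t{-}s)+O(h^5).
\]
\end{lemma}
\begin{proof}
Let $q=\rho_i/\rho_k<1$, and let $V_n$ be the time spent by $L_i$ at $n$ during $[s,t]$. It is zero for $n>2\mu_ih$. For $f(\ell)=\ind{\ell_i>n}/\mu_i$ one has
\[
Qf(\ell)=\rho_i\ind{\ell_i=n}-W(\ell)\ind{\ell_i=n+1}.
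\]
Relation~\eqref{env} with the pair $(h^{-2},h^3)$ therefore gives, for $n\leq2\mu_ih$,
\[
V_{n+1}-qV_n=O\big(\eps V_{n+1}+h^{-2}(t{-}s)+h^3\big).
\]
Put $R=\eps(t{-}s)+h^4$. Summing over $n$, one obtains
\[
\sum_{n\geq0}|V_n-q^nV_0|\leq\frac{1}{1-q}\sum_{n\geq0}|V_{n+1}-qV_n|=O(R).
\]
The $V_n$ add up to $t-s$, hence $V_0=(1{-}q)(t{-}s)+O(R)$ and
\[
\sum_{n\geq0}\big|V_n-(1{-}q)q^n(t{-}s)\big|=O(R).
\]
The integral of the lemma is consequently equal to
\[
\sum_{n\leq2\mu_ih}V_n\log(1{+}n)=(t{-}s)\sum_{n\leq2\mu_ih}(1{-}q)q^n\log(1{+}n)+O(R\log h).
\]
The last sum tends to $m(q)$, and $\eps\log h$ tends to $0$.
\end{proof}

{\em The drift of node $k$.} Let $A=(\log N)/(1{-}\rho_k)^2$. By~\eqref{WL} and~\eqref{known}, on $[t/2,t]$,
\begin{equation}\label{ident}
\sum_{j=1}^J\log(1{+}L_j)-\alpha_k^*\log(1{+}L_0)=\frac{(W{-}\rho_k)\log(1{+}L_0)}{(1{-}W)(1{-}\rho_k)}=A(W{-}\rho_k)+o(1),
\end{equation}
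the error being $O(\eps+\eps^2\log N)$. Set $Z=\log((1{+}L_k)/\Phi_k)$. By~\eqref{known} and the definitions of $\Phi_k$ and $c_k$, this relation becomes
\begin{equation}\label{drift}
A(W-\rho_k)=Z+\sum_{i=1}^{k-1}\big(\log(1{+}L_i)-m(\rho_i/\rho_k)\big)+o(1).
\end{equation}
In particular $Z=o(\log N)$. Hence both $\Phi_k$ and $1+L_k$ are equal to $N^{\alpha_k^*-(J-k)\theta_t+o(1)}$ on $[t/2,t]$. The condition $\theta\in I_k$ means precisely that $0<\alpha_k^*-(J{-}k)\theta<\theta$. Since $K$ is compact, there is a constant $a>0$ such that, on $[t/2,t]$,
\begin{equation}\label{sizes}
N^a\leq\Phi_k\leq tN^{-a},\qquad N^a\leq L_k\leq tN^{-a},\qquad\Phi_k'=O(\Phi_k/t)=O(N^{-a}).
\end{equation}
Node $k$ is thus never empty on this interval. Apply~\eqref{env} to $f(\ell)=\ell_k/\mu_k$ with the pair $(h^{-2},h^3)$, and integrate~\eqref{drift} with the help of Lemma~\ref{aver}. As $Ah^{-2}\to0$, one gets, for all $s\in[t/2,t]$,
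\begin{equation}\label{restore}
L_k(t)-L_k(s)=-\frac{\mu_k}{A}\left(\int_s^tZ(u)\diff u+o(1)(t{-}s)\right)+O(h^5).
\end{equation}

\smallskip
{\em Conclusion.} Fix $\eta\in(0,1)$ and a sign $\pm$. Let $D=\pm(1+L_k-e^{\pm\eta}\Phi_k)$, so that $D>0$ if and only if $\pm Z>\eta$. Suppose that $D(t)>0$, and let $s$ be the smallest point of $[t/2,t]$ such that $D>0$ on $(s,t]$. Relation~\eqref{restore} and the bound on $\Phi_k'$ give
\[
0<D(t)\leq D(s)-\frac{\mu_k\eta}{2A}(t{-}s)+O(h^5).
\]
By~\eqref{sizes}, $D(s)=O(tN^{-a})$ and $t\geq N^{2a}$, so the right-hand side would be negative if $s=t/2$. Hence $s>t/2$ and, the jumps of $D$ being of size one, $D(s)\leq1$.

In all cases, therefore, $D(t)^+=O(h^5)=o(\Phi_k(t))$. The two signs together give
\[
e^{-\eta}-o(1)\leq\frac{L_k(t)}{\Phi_k(t)}\leq e^{\eta}+o(1).
\]
Since $\eta$ is arbitrary, this completes the proof.\qed

\section{Convergence Results}\label{SecLim}
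Since $\P(\mathcal E_N)\to1$, it only remains to evaluate the estimates of Section~\ref{SecPath} on the two time scales. The first statement contains Proposition~6 and Theorem~3 of~\cite{RV2}.

\begin{theorem}\label{thpower}
For $1\leq k\leq J$, the convergence
\[
\lim_{N\to+\infty}\left(\frac{L_k^N(N^t)}{N^t}\right)=\big(\mu_k(\rho_k-w(t))^+\big)
\]
holds on $(0,1)$. On $I_k\cap(0,1)$,
\[
\lim_{N\to+\infty}\left(\frac{L_k^N(N^t)}{N^{\alpha_k^*-(J-k)t}}\right)=\left(c_k\prod_{j=k+1}^J\frac{1}{\mu_j(\rho_j{-}\rho_k)}\right).
\]
If $\beta_k^*<1$, then $(L_k^N(N^t)/(\log N)^3)$ converges to $0$ on $(\beta_k^*,1)$.
\end{theorem}
\begin{proof}
Uniformly on compact subsets of $(0,1)$, one has $\theta_{N^t}\to t$ and $N^t/N\to0$. The first two assertions follow from~\eqref{eqLj} and from Proposition~\ref{inter}. The third one follows from~\eqref{eqW} and Proposition~\ref{small}, since $w>\rho_k$ on $(\beta_k^*,1)$.
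\end{proof}

The second statement is Theorem~5 of~\cite{RV2}, with the corrected limit for node $\kappa$ in cases (2b) and (3).

\begin{theorem}[Fluid Time Scale]\label{thfluid}
Let $\rho_1<\cdots<\rho_J$ and $L^N(0)=(N,0,\ldots,0)$. With the notation~\eqref{gamma} and~\eqref{ck}, the following convergences hold jointly on $(0,t_0)$. In all cases,
\begin{equation}\label{big}
\lim_{N\to+\infty}\left(\frac{L_j^N(Nt)}{N}\right)=(\gamma_j(t))\qquad\text{for $j=0$ and for }\kappa<j\leq J.
\end{equation}
\begin{enumerate}
\item If $\kappa=0$, this describes all the nodes.
\item Suppose that $1\leq\kappa<J$.
\begin{enumerate}
\item If $\beta_\kappa^*<1$, then $(L_i^N(Nt)/(\log N)^3)$ converges to $0$ for $1\leq i\leq\kappa$.
\item If $\beta_\kappa^*>1$, then $(L_i^N(Nt)/(\log N)^3)$ converges to $0$ for $1\leq i<\kappa$, and
\[
\lim_{N\to+\infty}\left(\frac{L_\kappa^N(Nt)}{N^{\alpha_\kappa^*-(J-\kappa)}}\right)=\left(\frac{c_\kappa\,\gamma_0(t)^{\alpha_\kappa^*}}{\gamma_{\kappa+1}(t)\cdots\gamma_J(t)}\right).
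\]
\end{enumerate}
\item If $\kappa=J$, then $(L_i^N(Nt)/(\log N)^3)$ converges to $0$ for $1\leq i<J$, and
\[
\lim_{N\to+\infty}\left(\frac{L_J^N(Nt)}{N^{\alpha_J^*}}\right)=\left(c_J\,\gamma_0(t)^{\alpha_J^*}\right).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Recall that $T<t_0$ is arbitrary. Uniformly on compact subsets of $(0,T]$, one has $\theta_{Nt}\to1$, hence $w(\theta_{Nt})\to w^*$. For $j>\kappa$, the definition of $\kappa$ gives $\rho_j\geq w^*$, so~\eqref{big} follows from~\eqref{eqLj} and~\eqref{eqL0}. Each node $i$ which is scaled by $(\log N)^3$ satisfies $\rho_i<w^*$. For such a node, \eqref{eqW} and Proposition~\ref{small} give $L_i^N(Nt)\leq2\mu_i(\log N)^2$ on $\mathcal E_N$. In cases (2b) and (3), one has $1\in I_\kappa$ and $w^*=\rho_\kappa$. The limit for node $\kappa$ is then given by Proposition~\ref{inter}, with $K$ a compact neighbourhood of $1$ in $I_\kappa$.
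\end{proof}

\subsection*{A check on the prefactor}
The need for the correction can be seen without Propositions~\ref{small}--\ref{inter}. Assume that the convergences of case (2b) or (3) hold, with some positive continuous function $(x(t))$ as the limit for node $\kappa$, and let $0<a<b<t_0$. With high probability, $W=\rho_\kappa+o(\eps)$ on $[Na,Nb]$, so that~\eqref{ident} holds there with $k=\kappa$. The martingale decomposition of $L_\kappa^N$ shows that the integral of $W-\rho_\kappa$ over $[Na,Nb]$ is of order at most $\sqrt N+N^{\alpha_\kappa^*-(J-\kappa)}=o(N/\log N)$. Integrating~\eqref{ident} gives, in probability,
\[
\lim_{N\to+\infty}\sum_{i=1}^{\kappa-1}\int_a^b\log\big(1{+}L_i^N(Nt)\big)\diff t=\int_a^b\log\left(\frac{\gamma_0(t)^{\alpha_\kappa^*}}{x(t)\gamma_{\kappa+1}(t)\cdots\gamma_J(t)}\right)\diff t.
\]
If $\kappa=1$, the left-hand side is zero, which forces the factor $\gamma_0(t)^{\alpha_1^*}$. If $\kappa\geq2$, node $1$ serves almost all of its arrivals, so it is busy for an asymptotic fraction at least $\rho_1$ of the time. The left-hand side is then at least $(b{-}a)\rho_1\log2$. This excludes the functions $x$ given in~\cite{RV2}, for which the integrand on the right tends to $0$ as $t\to0$.

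\end{document}
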